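\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\def \be {\begin{equation}}
\def \ee {\end{equation}}
\def \p {\partial}
\def \O {\Omega}
\def \s {\sigma}
\def \la {\langle}
\def \ra {\rangle}

\title{Two-Horizon Thermodynamics in Black-hole/CFT Correspondence\\ for Arbitrary Scalar Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The thermodynamics method of Chen and Zhang reads the data of a two-dimensional conformal field theory (CFT) from the two horizons of a black hole, provided that the entropy product $S_+S_-$ is mass-independent. For rotating black holes this input has rested on explicit solutions or on integrability. We show that neither is needed. In any four-dimensional two-derivative theory of gravity, abelian vectors and neutral scalars without a potential, $S_+S_-$ is constant along every family of stationary axisymmetric two-horizon solutions with fixed charges. We then construct such solutions. In four and five dimensions, each extremal horizon of entropy $S_0$ generates an explicit infinite-dimensional family of distorted non-extremal black holes, with the same charges and $S_+S_-=S_0^2$. Their central charges equal the extremal ones at every temperature. Finally, for asymptotically flat black holes whose extremal limit is sufficiently smooth and has no zero mode, we derive $S=S_0+CT+\frac{3C^2}{2S_0}T^2+o(T^2)$, whether or not an inner horizon exists.
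\end{abstract}

\newpage

The entropy of a black hole is proportional to its horizon area \cite{BH}, and a microscopic account of this fact is a basic test of quantum gravity. The Kerr/CFT correspondence proposes such an account in terms of a two-dimensional CFT. At extremality the central charge follows from the asymptotic symmetry group (ASG) of the near-horizon geometry \cite{GHSS,ASG}. Away from extremality the temperatures follow from a hidden conformal symmetry of the wave equation \cite{CMS}.

A third route uses the inner horizon. For many exact solutions the combinations $S_{R,L}=\frac12(S_+\mp S_-)$ of the outer and inner entropies behave like the entropies of right- and left-movers, and $\mathcal F=S_+S_-/4\pi^2$ does not depend on the mass \cite{CL,CGP,CR}. Chen and Zhang \cite{CZ}, building on \cite{CLZ,CXZ}, turned this into a method. Its input is
\be\label{input}
T_+S_+=T_-S_-,\qquad T_+dS_++T_-dS_-=(\O^i_--\O^i_+)\,dN_i ,
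\ee
where $T_\pm>0$ are the horizon temperatures, $N_i$ are the angular momenta and charges, and $\O^i_\pm$ are the conjugate potentials. The second relation is the difference of the first laws at the two horizons. The output, for each $N_i$ with $\O^i_-\neq\O^i_+$, is a CFT picture with
\be\label{output}
T^i_{R,L}=\frac{T_-\mp T_+}{\O^i_--\O^i_+},\qquad c^i_{R,L}=6\frac{\p\mathcal F}{\p N_i},\qquad S_{R,L}=\frac{\pi^2}{3}c^i_{R,L}T^i_{R,L}.
\ee

The range of validity of (\ref{input}) is less well understood. In \cite{CZ,CLZ} the inner first law is inferred from the symmetry $r_+\leftrightarrow r_-$ of a known solution, and $T_+S_+=T_-S_-$ is a criterion to be checked. Ansorg and Hennig \cite{AH} determined $S_+S_-$ for all distorted axisymmetric Einstein--Maxwell black holes, using the integrability of the Ernst equations. Page and Shoom \cite{PS} gave a heuristic argument for this result and conjectured wider validity. For non-integrable scalar couplings the existing results concern static, spherically symmetric solutions. There the inner horizon is generically replaced by a singularity \cite{Dav,XL}. When it is regular, Goldstein, Jejjala and Nampuri showed that $S_+S_-$ is constant along connected families \cite{GJN1,GJN2}.

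Here we treat rotating and distorted black holes with arbitrary couplings. We first derive (\ref{input}) from the field equations between the horizons. We next construct exact two-horizon solutions from any extremal horizon. Lastly we find what remains of (\ref{input}) for asymptotically flat black holes that may have no inner horizon.

\medskip

Set $G=1$ and consider
\be\label{action}
I=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big(R-2\mathcal K_{AB}\,\p\phi^A\!\cdot\p\phi^B-Z_{IJ}F^I_{\mu\nu}F^{J\mu\nu}+\Theta_{IJ}F^I_{\mu\nu}\tilde F^{J\mu\nu}\Big).
\ee
The matrices $\mathcal K>0$, $Z>0$ and $\Theta$ are arbitrary smooth functions of the scalars. For axisymmetric fields write
\[
ds^2=e^{2U}(d\varphi+B)^2+e^{-2U}h,\qquad A^I=\psi^I(d\varphi+B)+\hat A^I,
\]
and dualize the three-dimensional vectors $B,\hat A^I$ to scalars $w,\chi_I$. The field equations become \cite{BMG}
\be\label{3d}
R_{ab}(h)=2\la\p_a\Phi,\p_b\Phi\ra,\qquad \nabla^a\p_a\Phi=0 .
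\ee
Here $\Phi=(U,\phi,\zeta,w)$ with $\zeta=(\psi^I,\chi_I)$, and $\la\,,\ra$ is the target metric
\be\label{target}
dU^2+\mathcal K_{AB}\,d\phi^Ad\phi^B+e^{-2U}d\zeta^T\mathcal M\,d\zeta+e^{-4U}\omega^2,\qquad \omega=dw+\zeta^T\mathbb J\,d\zeta .
\ee
The positive matrix $\mathcal M(\phi)$ is built from $Z$ and $\Theta$, and $\mathbb J$ is the standard symplectic matrix. The target need not be a symmetric space.

By a \emph{two-horizon solution} we mean a stationary axisymmetric solution with the usual $t$--$\varphi$ reflection symmetry, on a region bounded by two regular non-degenerate Killing horizons with spherical sections and with a regular axis. Nothing is assumed about the exterior, which may contain any sources.

We choose coordinates as in \cite{AH}. By (\ref{3d}), the function $\rho=|h_{tt}|^{1/2}$ obeys the wave equation on the two-dimensional orbit space, and it vanishes on the axes and horizons. Take conformal coordinates $(\tau,\theta)$ with the outer horizon at $\tau=0$, the axes at $\theta=0,\pi$, and the horizon area uniformly distributed in $\cos\theta$. On a horizon $|\p_\tau\rho|=T\,dA/d\theta$, so at $\tau=0$ we have $\p_\tau\rho=\s\sin\theta$ with $\s=2T_+S_+$. The solution with these data is $\rho=\s\sin\tau\sin\theta$. The inner horizon therefore lies at $\tau=\pi$, and integrating $|\p_\tau\rho|$ over it gives
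\be\label{TS}
T_+S_+=T_-S_-=\s/2 .
\ee
Thus the criterion of \cite{CZ} is automatic.

Put $x=\cos\tau$, $y=\cos\theta$, and
\be\label{h}
h=e^{2m}\Big(\frac qp\,dx^2+dy^2\Big)-\s^2pq\,dt^2,\qquad p=x^2-1,\quad q=1-y^2 .
\ee
The horizons are at $x=\pm1$ and the exterior is $x>1$. With subscripts denoting derivatives, (\ref{3d}) becomes
\begin{align}
\nabla_x(p\,\Phi_x)+\nabla_y(q\,\Phi_y)&=0,\label{W}\\
x\,m_x+y\,m_y&=p|\Phi_x|^2-q|\Phi_y|^2+1/q,\label{C1}\\
xq\,m_y-yp\,m_x&=2pq\la\Phi_x,\Phi_y\ra,\label{C2}\\
\p_x(p\,m_x-x\,m)+\p_y(q\,m_y+y\,m)&=1/q-p|\Phi_x|^2-q|\Phi_y|^2 .\label{C3}
\end{align}
These are the standard Weyl equations in prolate spheroidal coordinates, with Weyl conformal factor $qe^{2m}/[\s^2(x^2-y^2)]$. As usual, the last one follows from the other three. By (\ref{C2}), $m$ takes constant values $m_\pm$ on the horizons. The area element there is $e^m dy\,d\varphi$, so
\be\label{Spm}
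S_\pm=\pi e^{m_\pm}.
\ee

Regularity means that $u=U-\frac12\log q$, $m$, $\phi$, $\zeta$ and $w$ are smooth on the closed square $|x|,|y|\le1$, and that
\be\label{axis}
\zeta=\pm\mathcal Q,\qquad w=\pm2J,\qquad \omega(\p_y)=0,\qquad m=2u\qquad\text{on } y=\pm1 .
\ee
The constants $\mathcal Q=(P^I,Q_I)$ and $J$ are the charges and the angular momentum, and we have used gauge freedom to make the axis values opposite. The last condition excludes conical singularities. We write $N_i=(J,\mathcal Q)$. Dividing $\mathcal Q$ by the unit charges, as in \cite{CZ}, only rescales the conjugate potentials.

To each $N_i$ belongs a Killing vector $\xi^i$ of (\ref{target}). For $J$ it is $2\p_w$. For the charges it is the shift $\delta\zeta=\epsilon$, $\delta w=-\epsilon^T\mathbb J\zeta$, with $\epsilon$ a basis vector. The duality relations that define $w$ and $\chi_I$ can be written as
\be\label{pot}
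\p_x\O^i=-\s q\la\xi^i,\Phi_y\ra,\qquad \p_y\O^i=\s p\la\xi^i,\Phi_x\ra .
\ee
Here $B=-\O^Jdt$, and the other $\O^i$ are, up to sign, the time components of $\hat A^I$ and of their electromagnetic duals. They are constant on $x=\pm1$, where they equal the angular velocities and co-rotating potentials $\O^i_\pm$. Hence, for every $y$,
\be\label{flux}
\int_{-1}^1q\la\xi^i,\Phi_y\ra\,dx=\frac{\O^i_--\O^i_+}{\s}.
\ee

Now let $\delta$ be the derivative along any smooth family of two-horizon solutions. Varying (\ref{C3}) and using (\ref{W}) gives $\p_x\mathcal J^x+\p_y\mathcal J^y=0$, where
\be\label{current}
\begin{aligned}
\mathcal J^x&=p\big(\delta m_x+2\la\Phi_x,\delta\Phi\ra\big)-x\,\delta m,\\
\mathcal J^y&=q\big(\delta m_y+2\la\Phi_y,\delta\Phi\ra\big)+y\,\delta m .
\end{aligned}
\ee
This is the Iyer--Wald identity \cite{IW} in the present variables. We integrate it over $|x|\le1$, $|y|\le1-\varepsilon$ and let $\varepsilon\to0$. On the horizons $\mathcal J^x=\mp\delta m_\pm$, so their total contribution is $-2\,\delta(m_++m_-)$.

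On the axes, the terms of $\mathcal J^y$ containing $\delta m_y$ and $\delta\phi$ vanish. Since $qU_y\to-y$, the term containing $\delta U$ tends to $-2y\,\delta u$, and it cancels $y\,\delta m$ by (\ref{axis}). Along the $(\zeta,w)$ directions, the one-form $q\la\Phi_y,\cdot\ra$ equals
\[
e^{-2u}\zeta_y^T\mathcal M\,d\zeta+e^{-4u}\,\frac{\omega(\p_y)}{q}\,\omega ,
\]
which is smooth up to the axes. By (\ref{axis}), the $(\zeta,w)$ part of $\delta\Phi$ on $y=\pm1$ is
\[
\pm\,\delta N_i\,\xi^i+(\delta\mathcal Q^T\mathbb J\mathcal Q)\,\p_w .
\]
The flux (\ref{flux}) is the same on both axes, so the second term cancels between them. The first contributes $4(\O^i_--\O^i_+)\delta N_i/\s$. Using (\ref{Spm}) we obtain
\be\label{main}
\delta\log(S_+S_-)=\frac2\s\,(\O^i_--\O^i_+)\,\delta N_i .
\ee
Together with (\ref{TS}), this proves the first result.

\emph{In every theory (\ref{action}), the relations (\ref{input}) hold along every smooth family of two-horizon solutions. In particular, $\mathcal F$ is constant along any connected family with fixed charges, however the mass, the moduli and the external fields change.}

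If the family allows $N_i$ to vary, (\ref{main}) gives $\O^i_--\O^i_+=\s\,\p_i\mathcal F/2\mathcal F$, while (\ref{TS}) gives $T_-\mp T_+=\s S_{R,L}/4\pi^2\mathcal F$. Their ratio is
\[
T^i_{R,L}=\frac{S_{R,L}}{2\pi^2\,\p_i\mathcal F},
\]
which is the Cardy formula of (\ref{output}) with $c^i_R=c^i_L=6\,\p_i\mathcal F$. The general pictures of \cite{CZ} follow on replacing $\p_i$ by an integer combination of the $\p_i$.

\medskip

Since inner horizons are easily destroyed, one may worry that a generic theory has no rotating two-horizon solutions apart from embeddings of known ones. We now show that every extremal horizon supplies infinitely many.

This part applies equally to the five-dimensional analogue of (\ref{action}), with an arbitrary constant Chern--Simons coupling and two commuting rotations $\p_{\varphi^i}$. In either dimension write
\[
ds^2=G_{ij}(d\varphi^i+B^i)(d\varphi^j+B^j)+h/\det G,\qquad A^I=\psi^I_i(d\varphi^i+B^i)+\hat A^I .
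\]
Dualizing the vectors again gives (\ref{3d}), with a larger target in five dimensions \cite{CJLP}, so (\ref{W})--(\ref{C3}) are unchanged. We need only one further fact about the reduction. Each field strength $dB^i$ or $d\hat A^I$ is the Hodge dual of a one-form $\alpha_M(\Phi)\,d\Phi^M$.

Our seed is any smooth near-horizon geometry of the standard AdS$_2$-fibred form \cite{KLR}, whose compact horizon section has axes at $y=\pm1$:
\be\label{seed}
\begin{aligned}
ds^2&=\Gamma(y)\Big(-p\,dt^2+\frac{dx^2}p+\frac{dy^2}q\Big)+G_{ij}(y)(d\varphi^i+k^ix\,dt)(d\varphi^j+k^jx\,dt),\\
A^I&=\psi^I_i(y)(d\varphi^i+k^ix\,dt)+e^Ix\,dt,\qquad \phi=\phi(y).
\end{aligned}
\ee
The wave equation for $\rho$ allows $y$ to be chosen as shown, with $\Gamma\det G=L^2q$ for a constant $L$. We denote the entropy of the seed by $S_0$.

The seed has the form (\ref{h}) with $\s=e^m=L$ and $\Phi=\Phi_0(\operatorname{artanh}y)$. Equation (\ref{W}) says that the curve $\Phi_0(s)$ is a geodesic of the target, and (\ref{C1}) says that it has unit speed. A geodesic composed with a harmonic function is again a harmonic map, an observation that goes back to Neugebauer and Kramer \cite{NK}. We combine it with the distortions of Geroch and Hartle \cite{GH} and set
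\be\label{ansatz}
\Phi=\Phi_0(s),\qquad s=\operatorname{artanh}y+f,\qquad m=\log L+\nu,\qquad \s=L .
\ee
Here $f(\varrho,z)$, with $\varrho=pq$ and $z=xy$, is any polynomial satisfying
\be\label{f}
4\varrho f_{\varrho\varrho}+4f_\varrho+f_{zz}=0,\qquad f(0,\pm1)=\mp\lambda/2 ,
\ee
for a constant $\lambda$. The first condition is the axisymmetric Laplace equation, so (\ref{W}) holds. Any polynomial $f(0,z)$ extends uniquely to a solution of it, and the second condition can then be met by adding a constant.

Equations (\ref{C1}) and (\ref{C2}) reduce to
\[
x\nu_x+y\nu_y=-2f_y+pf_x^2-qf_y^2,\qquad xq\,\nu_y-yp\,\nu_x=2pf_x+2pq\,f_xf_y .
\]
Substituting $f_x=2xqf_\varrho+yf_z$ and $f_y=-2ypf_\varrho+xf_z$, one checks that both are solved by
\be\label{nu}
d\nu=-2f_z\,dx+4pf_\varrho\,dy+\big(2\varrho f_\varrho^2-\tfrac12f_z^2\big)d\varrho+4\varrho f_\varrho f_z\,dz .
\ee
By (\ref{f}), the parts of this one-form that are linear and quadratic in $f$ are separately closed, so $\nu$ is a polynomial in $x,y$. It is constant on $x=\pm1$, and $\nu_x=-2f_z$ on $y=\pm1$. We fix $\nu=\lambda$ on $x=1$. The second condition in (\ref{f}) then gives
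\be\label{nuval}
\nu=\mp2f\quad\text{on }y=\pm1,\qquad \nu=\pm\lambda\quad\text{on }x=\pm1 .
\ee

It remains to recover the vectors. On the ansatz (\ref{ansatz}), each field strength is $\alpha_M\dot\Phi_0^M(s)$ times $*ds$, and up to orientation $*ds=L\,da\wedge dt$ with
\be\label{a}
da=(1+qf_y)\,dx-pf_x\,dy .
\ee
In the seed $a=x$, and every field strength is a constant multiple of $dx\wedge dt$. Hence $\alpha_M\dot\Phi_0^M(s)$ is independent of $s$, and the new vectors are obtained from the old ones by replacing $x$ with $a$. The function $a$ is a polynomial, is constant on $x=\pm1$, and has $a_x=1$ on the axes. We may therefore take $a=\pm1$ on $x=\pm1$.

Define
\[
H=\cosh f+y\sinh f>0,\qquad \eta=\tanh s=\frac{\sinh f+y\cosh f}{H},
\]
so that $1-\eta^2=q/H^2$. We have found the exact solution
\be\label{sol}
\begin{aligned}
ds^2&=\Gamma(\eta)H^2\Big[-p\,dt^2+e^{2\nu}\Big(\frac{dx^2}p+\frac{dy^2}q\Big)\Big]
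+G_{ij}(\eta)(d\varphi^i+k^ia\,dt)(d\varphi^j+k^ja\,dt),\\
A^I&=\psi^I_i(\eta)(d\varphi^i+k^ia\,dt)+e^Ia\,dt,\qquad \phi=\phi(\eta).
\end{aligned}
\ee
Its simplest member is
\be\label{simple}
f=-\frac\lambda2\,xy,\qquad \nu=\lambda x-\frac{\lambda^2}8\,pq,\qquad a=x-\frac\lambda4\,pq .
\ee

Let us check regularity. The functions of the seed are smooth on $[-1,1]$, so they become smooth functions of $(x,y)$. If the rotation $v$ closes at one of the axes, smoothness of the seed gives $G(v,v)=\Gamma\,(1-\eta^2)+O(q^2)$ there. Comparing with $g_{yy}$, a conical singularity is absent precisely when $H^2e^\nu=1$ on that axis. Since $H=e^{\pm f}$ on $y=\pm1$, this holds by (\ref{nuval}).

Near $x=\pm1$, introduce ingoing coordinates by
\[
d\tilde t=dt+e^{\pm\lambda}\frac{dx}{p},\qquad d\tilde\varphi^i=d\varphi^i\mp k^ie^{\pm\lambda}\frac{dx}{p}.
\]
The functions $(e^{2\nu}-e^{\pm2\lambda})/p$, $(a\mp1)/p$ and $a_y/p$ are smooth there. The metric and the field strengths therefore extend smoothly across both surfaces, which are non-degenerate Killing horizons. The charges and angular momenta are fixed by the values of the potentials on the axes. Because $\eta=\pm1$ on the axes, they equal those of the seed.

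The area element of a surface of constant $t$ and $x$ is $Le^\nu dy\prod_id\varphi^i$. On $x=1$ we have $\nu_x=b(2-qb)$, where $b(y)=-f_z(0,y)$ and $\int_{-1}^1b\,dy=\lambda$. As $\int dy/q$ diverges, for every $\lambda>0$ there are polynomials $b$ with $0<b<2/q$. For these choices the surfaces just inside $x=1$ are trapped, so $x=1$ is a genuine outer horizon. The solution (\ref{simple}) is of this type for $0<\lambda<4$. Different $f$ give different functions $\eta$ of the area coordinate $y$ on the horizon, so the family is infinite-dimensional.

From (\ref{sol}) we read
\be\label{data}
S_\pm=S_0e^{\pm\lambda},\qquad T_\pm=\frac{e^{\mp\lambda}}{2\pi},\qquad \O^i_\pm=\mp k^i .
\ee
For each rotation with $k^i\neq0$, the temperatures in (\ref{output}) and the Cardy formula then give
\be\label{cft}
T^i_L=\frac{\cosh\lambda}{2\pi k^i},\qquad T^i_R=\frac{\sinh\lambda}{2\pi k^i},\qquad c^i_L=c^i_R=\frac{6k^iS_0}{\pi}.
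\ee
The last expression is the ASG central charge of the seed \cite{ASG}. The electric pictures follow in the same way, with $e^I$ in place of $k^i$. This is the second result.

\emph{In four and five dimensions, for arbitrary couplings, each extremal horizon (\ref{seed}) generates exact black holes with two regular horizons, the same charges, and any outer entropy $S_+>S_0$. They all satisfy $S_+S_-=S_0^2$, and their central charges are the ASG central charges at every temperature.}

Like the solutions of \cite{GH}, these are black holes in external fields, and they are not asymptotically flat. For the extremal Kerr seed, (\ref{cft}) gives $c=12J$ and $T_L^2-T_R^2=1/4\pi^2$, as in \cite{CMS}. A new application is to five-dimensional Einstein--Maxwell theory, where the asymptotically flat charged rotating black hole is not known in closed form. Colling and Liu \cite{CoL} recently found elementary near-horizon geometries with charge and two independent angular momenta, for any Chern--Simons coupling. Inserting them into (\ref{sol}) and (\ref{simple}) gives non-extremal charged black holes with two independent spins and a regular inner horizon, in elementary functions.

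In four dimensions, (\ref{main}) extends the value $\mathcal F=S_0^2/4\pi^2$ to every two-horizon solution that can be deformed into (\ref{sol}) at fixed charges. The deformability cannot be dropped, because there are disconnected static branches with other values of $\mathcal F$ \cite{GJN2}.

\medskip

We finally return to four dimensions and to asymptotically flat black holes, and we no longer assume an inner horizon. Consider a family with fixed charges and fixed asymptotic scalars, labelled by $\s=2TS\ge0$, whose member $\s=0$ is extremal with entropy $S_0$. Use the radial coordinate $r=\s x$. Equations (\ref{W})--(\ref{C3}) keep their form with $x\to r$ and $p\to r^2-\s^2$, so they contain $\s$ only through $\s^2$. Write $\Xi=(u,m,\phi,\zeta,w)$, fix an integer $n\ge2$, and make two assumptions.
\begin{itemize}
\item[(A)] $\Xi$ is smooth in $(r,y,\s)$ for $r>\s\ge0$, and $\Xi$ and all its $y$-derivatives extend as $C^n$ functions to $r\ge\s\ge0$. The asymptotic conditions may be differentiated $n$ times in $\s$, so that these derivatives of $\Phi$ decay at infinity.
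\item[(B)] The extremal solution has no zero mode. That is, the linearization of (\ref{W}) about it has no nonzero solution $V$ with $|V|$ bounded and tending to zero at infinity.
\end{itemize}
Assumption (B) is automatic if the target has non-positive curvature. In that case $|V|$ is bounded and subharmonic on $\mathbb R^3$ minus the axis, and it vanishes by the maximum principle, as in \cite{Wei}.

We first show that $\p_\s^j\Xi=0$ at $\s=0$ for all odd $j\le n$. Suppose that $j$ is the smallest odd order for which this fails. The equations are even in $\s$, and so are the lower terms of the Taylor series at fixed $r>0$. The coefficient of $\s^j$ therefore says that $\p^j_\s\Xi$ solves the linearized equations. Its $\zeta$ and $w$ components vanish on the axes, because the charges are fixed. By (A), its $\Phi$ components then have bounded norm and decay at infinity, so they vanish by (B). Now (\ref{C1}) and (\ref{C2}) make its $m$ component constant, and (\ref{axis}) makes the constant zero. This is a contradiction.

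The Taylor polynomial of $\Xi$ of order $n$ at $r=\s=0$ is consequently even in $\s$. Setting $r=\s x$, we have for each fixed $x\ge1$
\be\label{taylor}
\Xi=\sum_{k=0}^n\s^k\,\Xi_k(x,y)+o(\s^n),\qquad \Xi_k(-x,y)=(-1)^k\,\Xi_k(x,y).
\ee
Each $\Xi_k$ is a polynomial in $x$, and $\Xi_0$ is independent of $x$. The expansion may be differentiated twice in $x$, since $\p_x=\s\p_r$, and any number of times in $y$.

Insert (\ref{taylor}) into (\ref{W})--(\ref{C3}) and (\ref{axis}). The coefficient of $\s^k$ for $k\le n$ is a polynomial in $x$ that vanishes for $x>1$, so it vanishes for all $x$. Thus the sum in (\ref{taylor}) is a two-horizon solution modulo $\s^{n+1}$, whatever the true interior looks like.

The derivation of (\ref{main}) now applies coefficient by coefficient, with $\delta=\p_\s$ and $\delta N_i=0$. It gives $m_k(1)+m_k(-1)=0$ for $1\le k\le n$. By the parity in (\ref{taylor}), $m_k(1)=0$ for all even $k$ with $2\le k\le n$. Using (\ref{Spm}) we reach the third result.

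\emph{Under (A) and (B), only odd powers of $\s=2TS$ occur in the expansion}
\be\label{odd}
\log\frac S{S_0}=\ell_1\s+\ell_3\s^3+\dots+o(\s^n).
\ee

To this order, reversing the sign of $\s$ defines an entropy $S_-$ with $S_+S_-=S_0^2$, using exterior data alone. For $n=2$, solving $\log(S/S_0)=2\ell_1TS+o(T^2)$ gives
\be\label{lowT}
S=S_0+C\,T+\frac{3C^2}{2S_0}\,T^2+o(T^2),\qquad C=2\ell_1S_0^2 .
\ee
The quadratic term is thus fixed by the extremal entropy and the leading specific heat, for any couplings.

As a check, put $\lambda=\log(S/S_0)$, so that the first law reads $\s=2\,dM/d\lambda$. Kerr has $M^2=J\cosh\lambda$ and Reissner--Nordstr\"om has $M=Q\cosh(\lambda/2)$, and both satisfy (\ref{odd}). The relation is not a general thermodynamic identity. For Reissner--Nordstr\"om--AdS, with extremal radius $r_0$ and AdS radius $l$, one finds $d^3M/d\lambda^3=3r_0^3/2l^2\neq0$ at $\lambda=0$, and (\ref{lowT}) fails.

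\medskip

We collect the conclusions, all for two-derivative theories without a scalar potential.
\begin{itemize}
\item In four dimensions, the input (\ref{input}) of the thermodynamics method follows from the field equations between the horizons. It needs no explicit solution, separability, hidden symmetry or asymptotic flatness.
\item In four and five dimensions, every extremal horizon (\ref{seed}) has exact non-extremal partners (\ref{sol}). Its ASG central charge is the common central charge of two sectors whose Cardy entropies reproduce $S_\pm$ at every temperature.
\item For asymptotically flat black holes in four dimensions that satisfy (A) and (B), mass-independence survives as the expansion (\ref{odd}) and the low-temperature law (\ref{lowT}), even without an inner horizon.
\end{itemize}

These are statements about classical gravity. They show that the CFT data of \cite{CZ} exist for arbitrary couplings, but they do not construct the CFT, and we make no claim about scattering off (\ref{sol}). Assumption (A) is also a real restriction, since extremal horizons often have only finite differentiability \cite{HS}, and we have not verified it in a non-integrable model. It would be interesting to learn how (\ref{odd}) is modified by non-integer powers of the temperature, and whether those terms also have a two-dimensional interpretation.

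\end{document}
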